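\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[arrow,matrix]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\UPic}{UPic}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\wt}{wt}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\Xbar}{{\overline X}}
\newcommand{\Gbar}{{\overline G}}
\newcommand{\Hbar}{{\overline H}}
\newcommand{\sg}{{}^{\sigma}}

\title[Semi-invariants and extended Picard complexes]
{Semi-invariant functions and the extended\\ Picard complex of a homogeneous space}
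\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a homogeneous space, with geometric stabilizer $\Hbar$, of a connected
linear algebraic group $G$ over a field of characteristic $0$, and suppose that
$\Pic(\Gbar)=0$. Borovoi and van Hamel identified the extended Picard complex
$\UPic(\Xbar)$, in the derived category of Galois modules, with the complex of
character groups $\XX(\Gbar)\to\XX(\Hbar)$.

We give a short elementary proof of their theorem, functoriality included.
The $\Hbar$-semi-invariant rational functions on $\Gbar$, taken modulo constants,
form a Galois module even when $X$ has no rational point. This module is the middle
term of two short exact sequences, and the theorem is read off from them.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ has characteristic $0$, its algebraic closure is $\kbar$, and
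$\Gamma=\Gal(\kbar/k)$. Varieties are geometrically integral, algebraic groups are
linear, and Galois modules are discrete. A bar indicates an object over $\kbar$.
The symbols $\sO$, $\sK$, $\Div$ and $\XX$ stand for regular functions, rational
functions, divisors and characters. We put $R(\Xbar)=\sK(\Xbar)^\times/\kbar^\times$
and write $[f]$ for the class of a function $f$. The notation $[A\to B\rangle$
means a complex placed in degrees $0$ and $1$.

To a smooth $k$-variety $X$, Borovoi and van Hamel \cite{BvH06,BvH09} attached the
\emph{extended Picard complex}
\[
\UPic(\Xbar)=\bigl[R(\Xbar)\xrightarrow{\divisor}\Div(\Xbar)\bigr\rangle ,
\]
whose Galois hypercohomology governs the Picard group and the algebraic Brauer group
of $X$. They computed it for homogeneous spaces in \cite[Theorem~5.8]{BvH12}.
Our purpose is to give a simpler proof of that result.

\begin{maintheorem}[Borovoi--van Hamel; Theorem \ref{thm:main}]
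Suppose that a connected $k$-group $G$ satisfies $\Pic(\Gbar)=0$. For every right
homogeneous space $X$ of $G$, with geometric stabilizer $\Hbar$, there is a canonical
isomorphism
\[
\bigl[\XX(\Gbar)\xrightarrow{\res}\XX(\Hbar)\bigr\rangle
\xrightarrow{\ \sim\ }\UPic(\Xbar)
\]
in the derived category of Galois modules. It is functorial in the pair $(G,X)$.
\end{maintheorem}

Here $X(k)$ may be empty, $\Hbar$ may be disconnected, and morphisms of pairs need not
be dominant.

\medskip
\noindent\textbf{The method.}
Let $\Hbar$ act on $\Gbar$ by left translations, and consider the group
\[
S=\bigl(\sK(\Gbar)^\times/\kbar^\times\bigr)^{\Hbar}
\]
of semi-invariant functions modulo constants. A semi-invariant has a weight, and its
divisor comes from $\Xbar$. This gives two exact sequences
\begin{gather*}
0\to R(\Xbar)\to S\to\XX(\Hbar)\to 0,\\
0\to \XX(\Gbar)\to S\to\Div(\Xbar)\to 0.
\end{gather*}
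The action of an element of $\Gamma$ on $\Xbar$ lifts to $\Gbar$, canonically up to a
translation by $\Hbar$. Since $\Hbar$ acts trivially on $S$, both sequences are
sequences of Galois modules. Two short exact sequences with the same middle term give
an isomorphism in the derived category (Lemma \ref{lem:two}), and here it is the
required one.

\medskip
\noindent\textbf{Earlier work.}
The proof in \cite{BvH12} builds an equivariant complex $\UPic_G(\Xbar)$ from rational
cochains on the varieties $\Xbar\times\Gbar^n$, and identifies its first cohomology
with the group $\Pic_G(\Xbar)$ of linearized line bundles. It then uses the existence
of linearizations \cite{KKV} and Popov's isomorphism
$\Pic_G(\Xbar)\cong\XX(\Hbar)$ \cite{Popov}. None of these steps is needed here.
From the theory of algebraic groups we use only the three basic facts listed in
\S\ref{ss:facts}.

We know of no other proof of the theorem in full generality.
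Demarche \cite{Demarche} studies a related three-term complex, which also detects
some transcendental Brauer classes, under the assumption that $\Hbar$ is connected.
Gonz\'alez-Avil\'es \cite{GA} treats the case $X=G$ for reductive group schemes over a
regular base.

The ingredients of our argument are known. Over $\kbar$, the relation between divisors
on $\Xbar$ and semi-invariants on $\Gbar$ is classical, as is the resulting exact
sequence $\XX(\Gbar)\to\XX(\Hbar)\to\Pic(\Xbar)\to0$; see \cite{Popov,KKV}.
The determinants in Proposition \ref{prop:weight} are a form of Chevalley's exterior
power argument \cite[\S5.1]{Borel}. The group $E$ of \S\ref{ss:Galois} is Springer's
extension \cite{Springer}; extensions of this kind are also used in \cite{Demarche}.
Lemma \ref{lem:two} describes an invertible butterfly in the sense of
Noohi \cite{Noohi}. The shape of diagram \eqref{eq:roof} and the treatment of
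non-dominant morphisms in \S\ref{ss:pullback} come from \cite{BvH12}. What we add is
the use of $S$, with its Galois action, as the middle term, for which everything can be
checked directly.

The proof occupies Sections \ref{sec:prelim}--\ref{sec:main}. In Section
\ref{sec:comparison}, on which the proof does not depend, we check that our Galois
action on $\XX(\Hbar)$ and our isomorphism are exactly those of \cite{BvH12}.

\section{Preliminaries}\label{sec:prelim}

\begin{subsec}\label{ss:facts}
Let $X$ be a right homogeneous space of a connected $k$-group $G$. Fix
$x\in X(\kbar)$, with stabilizer $\Hbar\subset\Gbar$ and orbit map
\[
\pi\colon\Gbar\to\Xbar,\qquad g\mapsto xg .
\]
Elements of $\Gbar$ and $\Hbar$ are understood to be $\kbar$-points. For $a\in\Gbar$
and $f\in\sK(\Gbar)$, put $(\ell_af)(g)=f(ag)$. We use the following facts.
\begin{enumerate}
\item[(A)] The map $\pi$ is smooth and surjective, its fibres are the cosets
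$\Hbar g$, and $\pi^*$ identifies $\sK(\Xbar)$ with the subfield of $\sK(\Gbar)$ fixed
by all $\ell_h$, $h\in\Hbar$. (See \cite[\S6]{Borel}. Smoothness follows from generic
smoothness and homogeneity.)
\item[(B)] The translates $\ell_af$ of a regular function $f\in\sO(\Gbar)$ span a
finite-dimensional vector space \cite[\S1.9]{Borel}.
\item[(C)] Every element of $\sO(\Gbar)^\times$ is a constant multiple of a character
(Rosenlicht's lemma \cite[Theorem~3]{Rosenlicht}).
\end{enumerate}
\end{subsec}

\begin{subsec}\label{ss:pullback}
\emph{Pull-backs.} We recall how a morphism $u\colon X'\to X$ of smooth $k$-varieties
acts on $\UPic$, cf.\ \cite[\S2.5]{BvH12}. Let $\xi\in\Xbar$ be the image of the
generic point of $\Xbar'$; it is fixed by $\Gamma$. Let
\[
\UPic(\Xbar)_\xi=[R(\Xbar)_\xi\to\Div(\Xbar)_\xi\rangle\subset\UPic(\Xbar)
\]
consist of the divisors whose support does not contain $\xi$, and of the classes of
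functions having such a divisor. The differential of the quotient complex is injective
by definition, and it is surjective because every divisor has a local equation at
$\xi$. Hence the inclusion is a quasi-isomorphism. The functions and divisors in the
subcomplex can be pulled back along $u$, and this defines
$u^*\colon\UPic(\Xbar)\to\UPic(\Xbar')$ in the derived category.
\end{subsec}

\begin{lemma}\label{lem:two}
Given exact sequences of Galois modules
\[
0\to A\xrightarrow{i}S\xrightarrow{p}P\to0,\qquad
0\to B\xrightarrow{j}S\xrightarrow{q}Q\to0,
\]
both morphisms of complexes in the diagram
\[
\bigl[A\xrightarrow{qi}Q\bigr\rangle
\xleftarrow{\ (\pr_1,\,q)\ }
\bigl[A\oplus B\xrightarrow{i+j}S\bigr\rangle
\xrightarrow{\ (\pr_2,\,p)\ }
\bigl[B\xrightarrow{pj}P\bigr\rangle
\]
are surjective quasi-isomorphisms.
\end{lemma}

\begin{proof}
They are surjective, and their kernels $[B\to j(B)\rangle$ and $[A\to i(A)\rangle$
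are acyclic.
\end{proof}

\section{Semi-invariant rational functions}\label{sec:semi}

In this section we keep the notation of \S\ref{ss:facts} and work over $\kbar$.

\begin{subsec}
Define
\[
S=\{\,[f]\in R(\Gbar)\ :\ [\ell_hf]=[f]\text{ for all }h\in\Hbar\,\}.
\]
If $[f]\in S$, then $f(hg)=\chi(h)f(g)$ for a homomorphism
$\chi\colon\Hbar\to\kbar^\times$, called the \emph{weight} of $f$. Choose a point $g_0$
at which $f$ is invertible. Then $f$ is invertible at every point of $\Hbar g_0$, so
$\chi(h)=f(hg_0)/f(g_0)$ is a regular function of $h$. Thus we have a homomorphism
$\wt\colon S\to\XX(\Hbar)$.
\end{subsec}

\begin{proposition}\label{prop:weight}
The following sequence is exact:
\[
0\to R(\Xbar)\xrightarrow{\pi^*}S\xrightarrow{\wt}\XX(\Hbar)\to0 .
\]
\end{proposition}

\begin{proof}
By (A), only the surjectivity of $\wt$ needs proof.

Let $V\subset\sO(\Gbar)$ be a subspace with finite basis $f_1,\dots,f_n$, stable under
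$\ell_h$ for all $h\in\Hbar$. Evaluations at points span the dual of $V$, so there are
$g_1,\dots,g_n\in\Gbar$ with $\det(f_i(g_j))\ne0$. The function
$\Delta_V(g)=\det(f_i(gg_j))$ is then nonzero, and
\[
\Delta_V(hg)=\det(\ell_h|_V)\,\Delta_V(g)\qquad(h\in\Hbar).
\]
For $V=0$ we put $\Delta_V=1$.

Given $\chi\in\XX(\Hbar)$, extend it to a regular function on the affine variety
$\Gbar$. The $\Hbar$-translates of this extension span a space $V$ as above, by (B).
Restriction to $\Hbar$ commutes with $\ell_h$ and maps $V$ onto the line $\kbar\chi$,
on which $\ell_h$ acts by $\chi(h)$. If $W\subset V$ is the kernel, then
$\Delta_V/\Delta_W$ has weight $\chi$.
\end{proof}

\begin{lemma}[well known]\label{lem:div}
The map $\pi^*$ is an isomorphism from $\Div(\Xbar)$ onto the group of
$\Hbar$-invariant divisors on $\Gbar$.
\end{lemma}

\begin{proof}
It is injective because $\pi$ is flat and surjective. The invariant divisors are
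generated by the sums $Y=Y_1+\dots+Y_r$ over finite $\Hbar$-orbits of prime divisors.
The support of such a sum is $\pi^{-1}(D)$, where $D=\pi(Y_1)$ is irreducible. Since
$\pi$ is open and surjective, with equidimensional fibres, $D$ is closed of
codimension $1$. Since $\pi$ is smooth, $\pi^*D$ is reduced. Hence $\pi^*D=Y$.
\end{proof}

The divisor of a semi-invariant is invariant. We may therefore define a homomorphism
$\delta\colon S\to\Div(\Xbar)$ by $\pi^*\delta[f]=\divisor(f)$. A character $\psi$ of
$\Gbar$ is a semi-invariant, and we put $\iota(\psi)=[\psi]\in S$. By construction,
\begin{equation}\label{eq:composites}
\wt\circ\,\iota=\res\ \text{ on }\XX(\Gbar),\qquad
\delta\circ\pi^*=\divisor\ \text{ on }R(\Xbar).
\end{equation}

\begin{proposition}\label{prop:divisor}
If $\Pic(\Gbar)=0$, then the following sequence is exact:
\[
0\to\XX(\Gbar)\xrightarrow{\iota}S\xrightarrow{\delta}\Div(\Xbar)\to0 .
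\]
\end{proposition}

\begin{proof}
By (C), only the surjectivity of $\delta$ needs proof. Let $D$ be a prime divisor on
$\Xbar$. As $\Pic(\Gbar)=0$, we have $\pi^*D=\divisor(f)$ for some $f$, which is
regular because $\pi^*D$ is effective. We must show that $[f]\in S$.

Let $h\in\Hbar$. The functions $\ell_hf$ and $f$ have the same divisor, so by (C) we
have $[\ell_hf]=[\psi f]$ for some $\psi\in\XX(\Gbar)$. Since $[\ell_h\psi]=[\psi]$,
it follows that $[\ell_{h^n}f]=[\psi^nf]$ for all $n\ge0$. By (B), the functions
$\psi^nf$ are linearly dependent. Thus $\psi$ is algebraic over $\kbar$, hence
constant, and $[\ell_hf]=[f]$.
\end{proof}

\section{Extended Picard complex of a homogeneous space}\label{sec:main}

\begin{subsec}\label{ss:Galois}
\emph{The Galois action.} The semidirect product $G(\kbar)\rtimes\Gamma$ acts on the
variety $\Gbar$ by semilinear automorphisms. An element $e=(a,\sigma)$ acts on points
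and on functions by
\[
e\cdot g=a\,\sg g,\qquad (ef)(e\cdot g)=\sg(f(g)).
\]
Consider the subgroup
\[
E=\{(a,\sigma)\ :\ xa=\sg x\}.
\]
Since $G(\kbar)$ is transitive on $X(\kbar)$, the projection $E\to\Gamma$ is
surjective, and its kernel is $\Hbar$. Consequently $\Gamma=E/\Hbar$ acts on
$S=R(\Gbar)^{\Hbar}$.

The group $E$ also acts on $\Hbar$ by conjugation, $ehe^{-1}=a\,\sg h\,a^{-1}$.
Inner automorphisms fix characters, so $\Gamma$ acts on $\XX(\Hbar)$ by
\begin{equation}\label{eq:action}
(\sg\chi)(ehe^{-1})=\sg(\chi(h)),\qquad e=(a,\sigma)\in E.
\end{equation}
This is the usual Galois structure on $\XX(\Hbar)$, see \S\ref{ss:Popov}. Both $S$ and
$\XX(\Hbar)$ are discrete, because $(1,\sigma)\in E$ for all $\sigma$ in the open
subgroup of $\Gamma$ fixing $x$.
\end{subsec}

\begin{lemma}\label{lem:equivariant}
The maps $\pi^*$, $\delta$, $\iota$ and $\wt$ are $\Gamma$-equivariant.
\end{lemma}

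\begin{proof}
Let $e=(a,\sigma)\in E$. For $\pi^*$ and $\delta$, use
$\pi(e\cdot g)=\sg x\,\sg g=\sg(\pi(g))$.
For $\iota$, note that if $\psi\in\XX(\Gbar)$, then
$(e\psi)(g)=(\sg\psi)(a^{-1}g)$, so $[e\psi]=[\sg\psi]$.
Finally, $(ehe^{-1})(e\cdot g)=e\cdot(hg)$. So if $f$ has weight $\chi$, then
\[
(ef)\bigl((ehe^{-1})(e\cdot g)\bigr)=\sg(f(hg))=\sg(\chi(h))\,(ef)(e\cdot g),
\]
which says that $ef$ has weight $\sg\chi$.
\end{proof}

\begin{subsec}\label{ss:pairs}
\emph{Morphisms of pairs.} Let $(G',X')$ be a second pair as in \S\ref{ss:facts}, with
an arbitrary base point $x'\in X'(\kbar)$; the objects attached to it carry a prime.
A morphism $(\varphi,u)\colon(G',X')\to(G,X)$ consists of a $k$-homomorphism
$\varphi\colon G'\to G$ and a $k$-morphism $u\colon X'\to X$ such that
$u(yg')=u(y)\varphi(g')$. Choose $b\in\Gbar$ with $u(x')=xb$. Applying $\varphi$ and
then conjugating by $b$ gives a homomorphism over $\Gamma$,
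\[
\theta\colon E'\to E,\qquad
(a',\sigma)\mapsto\bigl(b\,\varphi(a')\,\sg b^{-1},\,\sigma\bigr).
\]
Its restriction $h'\mapsto b\varphi(h')b^{-1}$ to $\Hbar'$ therefore induces a
$\Gamma$-equivariant map $\theta^*\colon\XX(\Hbar)\to\XX(\Hbar')$. This map does not
depend on $b$, since the coset $\Hbar b$ is determined. We obtain a morphism of
complexes
\[
(\varphi^*,\theta^*)\colon
[\XX(\Gbar)\to\XX(\Hbar)\rangle\to[\XX(\Gbar')\to\XX(\Hbar')\rangle .
\]
When $(\varphi,u)$ is the identity, this is the canonical identification of the
complexes attached to two base points.
\end{subsec}

We can now prove the Main Theorem in an explicit form.

\begin{theorem}\label{thm:main}
In the setting of \S\ref{ss:facts}, assume that $\Pic(\Gbar)=0$. Let $C$ be the complex
$[\XX(\Gbar)\oplus R(\Xbar)\to S\rangle$ with differential
$(\psi,[F])\mapsto[\psi\cdot\pi^*F]$.
\begin{enumerate}
\item[(i)] Both arrows in the diagram
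\begin{equation}\label{eq:roof}
\bigl[\XX(\Gbar)\xrightarrow{\res}\XX(\Hbar)\bigr\rangle
\xleftarrow{\ (\pr_1,\,\wt)\ }C\xrightarrow{\ (\pr_2,\,\delta)\ }\UPic(\Xbar)
\end{equation}
are quasi-isomorphisms of complexes of Galois modules. They define an isomorphism
$\Phi\colon[\XX(\Gbar)\to\XX(\Hbar)\rangle\to\UPic(\Xbar)$ in the derived category.
\item[(ii)] For every morphism of pairs as in \S\ref{ss:pairs}, with $\Pic(\Gbar')=0$,
we have
\[
u^*\circ\Phi=\Phi'\circ(\varphi^*,\theta^*).
\]
In particular, $\Phi$ does not depend on the base point $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:equivariant}, the exact sequences of Propositions
\ref{prop:divisor} and \ref{prop:weight} are sequences of Galois modules. Apply Lemma
\ref{lem:two} to them, and use \eqref{eq:composites}.

(ii) Take $\xi$ as in \S\ref{ss:pullback}, and let
\[
C_\xi=[\XX(\Gbar)\oplus R(\Xbar)_\xi\to S_\xi\rangle,\qquad
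S_\xi=\delta^{-1}\bigl(\Div(\Xbar)_\xi\bigr),
\]
be the preimage of $\UPic(\Xbar)_\xi$ in $C$. The quotient
$C/C_\xi\cong\UPic(\Xbar)/\UPic(\Xbar)_\xi$ is acyclic, so $\Phi$ may be computed with
$C_\xi$ in place of $C$.

The morphism $v\colon\Gbar'\to\Gbar$, $g'\mapsto b\varphi(g')$, satisfies
\[
\pi\circ v=u\circ\pi',\qquad v(e'\cdot g')=\theta(e')\cdot v(g')\quad(e'\in E').
\]
Let $[f]\in S_\xi$. By the first identity, $v$ maps the generic point of $\Gbar'$ to a
point above $\xi$, hence outside the support of $\divisor(f)=\pi^*\delta[f]$. So $v^*f$
is a well-defined nonzero rational function, and its divisor is
$(\pi')^*u^*\delta[f]$. By the second identity, $v^*f$ is a semi-invariant of weight
$\theta^*\wt[f]$, and $v^*\colon S_\xi\to S'$ is $\Gamma$-equivariant. Moreover,
\[
v^*(\psi\cdot\pi^*F)=\psi(b)\cdot\varphi^*\psi\cdot(\pi')^*u^*F
\]
for $\psi\in\XX(\Gbar)$ and $[F]\in R(\Xbar)_\xi$, and $\psi(b)$ is a constant. We thus
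have a commutative diagram of complexes of Galois modules
\[
\xymatrix@C=4.5em{
{[\XX(\Gbar)\to\XX(\Hbar)\rangle}\ar[d]_{(\varphi^*,\,\theta^*)}
 & C_\xi\ar[l]\ar[r]\ar[d]^{(\varphi^*\oplus u^*,\,v^*)}
 & \UPic(\Xbar)_\xi\ar[d]^{u^*}\\
{[\XX(\Gbar')\to\XX(\Hbar')\rangle}
 & C'\ar[l]\ar[r]
 & \UPic(\Xbar'),
}
\]
which proves the formula. The last assertion is the case where $(\varphi,u)$ is the
identity.
\end{proof}

\section{Comparison with the equivariant construction}\label{sec:comparison}

\begin{subsec}\label{ss:Popov}
Let $L$ be a $\Gbar$-linearized line bundle on $\Xbar$. For $y\in X(\kbar)$, the
linearization makes the stabilizer of $y$ act on the fibre $L_y$ by a character
$\chi_{L,y}$. It also identifies $L_x$ with $L_{xa}$ for each $a\in\Gbar$, whence
\begin{equation}\label{eq:fibre}
\chi_{L,x}(h)=\chi_{L,xa}(a^{-1}ha)\qquad(h\in\Hbar).
\end{equation}
In \cite{BvH12} the Galois action on $\XX(\Hbar)$ is transported from $\Pic_G(\Xbar)$
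by Popov's isomorphism $L\mapsto\chi_{L,x}$. For $(a,\sigma)\in E$, formula
\eqref{eq:fibre} gives
\[
\chi_{\sg L,\,x}(a\,\sg h\,a^{-1})=\chi_{\sg L,\,\sg x}(\sg h)=\sg(\chi_{L,x}(h)).
\]
Hence that action is the one defined by \eqref{eq:action}.
\end{subsec}

\begin{proposition}
The isomorphism $\Phi$ of Theorem \ref{thm:main} is equal to the isomorphism
constructed in \cite[Theorems 4.10 and 5.8]{BvH12}.
\end{proposition}

\begin{proof}
The latter is given by a diagram of the form \eqref{eq:roof}, with $S$ replaced by the
module $\UPic_G(\Xbar)^1$. This module consists of the pairs $(z,D)$ in
$\sK(\Xbar\times\Gbar)^\times\oplus\Div(\Xbar)$ such that
\[
z(y,g_1g_2)=z(y,g_1)\,z(yg_1,g_2),\qquad \divisor(z)=w^*D-p^*D,
\]
where $w,p\colon\Xbar\times\Gbar\to\Xbar$ are the action and the projection.
The differential takes $(\psi,[F])$ to
$\bigl(\psi(g)F(yg)/F(y),\,\divisor(F)\bigr)$. In degree $0$ the two arrows are the
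projections. In degree $1$ they take $(z,D)$ to $\chi_{L,x}$ and to $D$, where $L$ is
$\sO(D)$ linearized by $z$. By \eqref{eq:fibre}, we have
$\chi_{L,x}(h)=z(xa,a^{-1}ha)$ whenever $xa$ lies outside the support of $D$.

Let $[f]\in S$. The function $f(ag)/f(a)$ of $(a,g)\in\Gbar\times\Gbar$ is invariant
under $a\mapsto ha$. By (A), applied to $\Hbar\times1\subset\Gbar\times\Gbar$, there is
a rational function $z_f$ on $\Xbar\times\Gbar$ with
\[
z_f(xa,g)=f(ag)/f(a).
\]
Pulling back along $\pi$ shows that $(z_f,\delta[f])$ satisfies the two conditions
above. The homomorphism $[f]\mapsto(z_f,\delta[f])$ is $\Gamma$-equivariant, since
$e\cdot(ag)=(e\cdot a)\,\sg g$ for $e\in E$ above $\sigma$. Finally,
\[
z_{\psi\cdot\pi^*F}(y,g)=\psi(g)\,\frac{F(yg)}{F(y)},\qquad
z_f(xa,a^{-1}ha)=\frac{f(ha)}{f(a)}=(\wt[f])(h).
\]
So this homomorphism, together with the identity in degree $0$, maps $C$ to the middle
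complex of \cite{BvH12} and commutes with both arrows. The two diagrams therefore
define the same morphism in the derived category.
\end{proof}

\end{document}
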